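\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the hyperbolicity and the boundary of augmented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau and Wang proved that the augmented tree of a contractive iterated function system, or more generally of a nested family of compact sets with geometrically decreasing diameters, is hyperbolic, and that its boundary is H\"older equivalent to the attractor. We give a short self-contained proof of both statements, with explicit constants. As in the work of Bourdon and Pajot on hyperbolic fillings, they are read off from a two-sided estimate of the Gromov product. One side comes directly from the definition of a horizontal edge. We obtain the other by an induction on the distance that works in every rooted graph and requires no information on the shape of geodesics.
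\end{abstract}

\maketitle

\section{\bf Introduction}

Consider an iterated function system (IFS) of contractions $S_1,\dots,S_N$ on $\mathbb R^d$, with attractor $K$. The cells of $K$ are indexed by the tree of finite words. This tree records how the cells are nested, but not which of them lie close together. Kaimanovich \cite{K} supplied the missing information for the Sierpinski gasket by joining intersecting cells of the same level. The resulting ``augmented tree'' is hyperbolic in the sense of Gromov \cite{G}, and its boundary is the gasket. This was extended to self-similar sets under separation conditions in \cite{LW1} and \cite{W}. Lau and Wang \cite{LW2} then removed those conditions by also joining cells that are merely close. Our purpose is to give a simpler proof of their result.

\medskip

Let $(X,\mathcal E_v)$ be an infinite, locally finite tree with root $o$. Write $|x|$ for the level of a vertex $x$, $X_n$ for the set of vertices of level $n$, and $x^{-1}$ for the parent of $x\ne o$. Suppose that each vertex carries a nonempty compact set $\Phi(x)\subset\mathbb R^d$, its \emph{cell}, and that for some $\delta_0>0$ and $0<r<1$,
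\begin{itemize}
\item[(A1)] $\Phi(x)\subset\Phi(x^{-1})$ for all $x\neq o$;
\item[(A2)] $|\Phi(x)|\le\delta_0r^{|x|}$ for all $x\in X$, where $|E|$ is the diameter of $E$.
\end{itemize}
(A matching lower bound on the diameters is assumed in \cite{LW2}. We do not need it.) The compact sets $K_n=\bigcup_{x\in X_n}\Phi(x)$ decrease, and their intersection $K$ is the \emph{attractor} of $\Phi$.

\begin{defn}[Augmented tree \cite{LW2}]\label{def-aug}
Fix $\kappa>0$ and define the \emph{horizontal edges} by
\[
\mathcal E_h=\big\{(x,y):\ x\ne y,\ |x|=|y|,\ \dist(\Phi(x),\Phi(y))\le\kappa r^{|x|}\big\}.
\]
The \emph{augmented tree} is the graph $(X,\mathcal E)$ with $\mathcal E=\mathcal E_v\cup\mathcal E_h$.
\end{defn}

The Gromov product $|x\wedge y|$, the hyperbolic boundary $\partial X$ and the visual metric $\rho_a$ are recalled in Section 2. Put
\begin{equation}\label{eq-A}
A=\frac{2\delta_0+\kappa}{\sqrt r-r}.
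\end{equation}
The following are the two main theorems of \cite{LW2}, with the constants made explicit.

\begin{theorem}\label{th-hyp}
Under {\rm (A1)} and {\rm (A2)}, the augmented tree is hyperbolic, with constant
$\delta=\frac32+\frac{\log(2A/\kappa)}{\log(1/r)}$.
\end{theorem}

\begin{theorem}\label{th-holder}
Under the same hypotheses there is a bijection $\iota:\partial X\to K$ such that $\{\iota(\xi)\}=\bigcap_n\Phi(x_n)$ for every geodesic ray $(x_n)$ converging to $\xi$. For $a>0$ and $\beta=-(\log r)/a$, it satisfies
\begin{equation}\label{eq-holder}
\kappa r^{3/2}\,\rho_a^\beta(\xi,\eta)\le|\iota(\xi)-\iota(\eta)|\le A\,\rho_a^\beta(\xi,\eta),
\qquad\xi,\eta\in\partial X.
\end{equation}
\end{theorem}

The proof in \cite{LW2} puts geodesics into a canonical form, invokes the criterion \cite[Theorem 2.3]{LW1} that hyperbolicity is equivalent to a bound on the lengths of horizontal geodesics, and establishes this bound by a packing argument in $\mathbb R^d$. The boundary is then treated by a second argument, with equivalent rays and bi-infinite canonical geodesics. Kong, Lau and Wang \cite{KLW} later extended both theorems to complete metric spaces by means of an ``$(m,k)$-departing'' property. Their proof still uses the special geodesics, the criterion, and a separate estimate for rays \cite[Proposition 2.3, Theorem 2.11, Proposition 3.1]{KLW}. None of these tools is needed here.

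\medskip

The closest earlier argument concerns a related graph, the hyperbolic filling of a metric space. Bourdon and Pajot \cite[Lemme 2.2]{BP} compared the Gromov product of two vertices with the diameter of the union of the corresponding balls, and deduced hyperbolicity and the description of the boundary. See \cite[Section 4]{BS} for a correction, \cite[Section 3]{BBS} for general bounded metric spaces, and \cite[Section 9]{BHM}, \cite[Lemma 5.1]{MT} for recent versions. Our overall plan is borrowed from this work, as is the path through ancestors used in Proposition \ref{prop-main}.

The step that we do differently is the upper bound for distances in terms of the Gromov product. In \cite{BP} and \cite{BBS} one takes a geodesic, bounds the levels of its vertices from each end, cuts it at a suitably chosen vertex, and sums a series over each piece. We replace this by a single observation: \emph{the deeper of two vertices at distance $n$ has level at least $|x\wedge y|+n/2$, and moving it one step towards the other does not decrease the Gromov product.} The bound then follows by induction on $n$, with no cutting point and no distinction between types of edges (Lemma \ref{lem-edge}).

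\medskip

Section 2 contains the definitions and this lemma. Both theorems are proved in Section 3, where the only outside result used is K\"onig's lemma. In Section 4 we check that the proof also covers the variants of the augmented tree in \cite{LW2} and \cite{KLW}. The bounded degree results of \cite{LW2} are a separate matter and are not discussed.

\section{\bf Rooted graphs and Gromov products}

We begin by indicating how an IFS fits into the above setting. For Moran sets and arbitrary compact sets, see \cite[Section 2]{LW2}.

\begin{exam}
For a word $x=i_1\cdots i_k$, let $R_x$ be the Lipschitz constant of $S_x=S_{i_1}\circ\cdots\circ S_{i_k}$. Fix $0<r<1$. Let $X_n$ consist of the words $x$ with $R_x\le r^n$ that have no proper prefix with this property, and let $X$ be the disjoint union of the $X_n$. The parent of $x\in X_n$ is its prefix in $X_{n-1}$. If $K$ is the attractor of the IFS, then $\Phi(x)=S_x(K)$ satisfies (A1) and (A2), and $K_n=K$ for every $n$.
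\end{exam}

For the rest of this section, $(X,\mathcal E)$ is any connected graph with a root $o$, the edge set $\mathcal E\subset X\times X$ being symmetric. Let $d$ be the graph distance and $|x|=d(o,x)$. In an augmented tree this agrees with the level in the tree, since horizontal edges preserve levels.

\begin{defn}
The \emph{Gromov product} of $x,y\in X$ is
\[
|x\wedge y|=\tfrac12\big(|x|+|y|-d(x,y)\big).
\]
The graph is \emph{hyperbolic}, with constant $\delta$, if
\[
|x\wedge y|\ge\min\{|x\wedge z|,|z\wedge y|\}-\delta,\qquad x,y,z\in X.
\]
\end{defn}

The triangle inequality gives $0\le|x\wedge y|\le\min\{|x|,|y|\}$.

For $a>0$ put $\rho_a(x,y)=e^{-a|x\wedge y|}$ if $x\ne y$, and $\rho_a(x,x)=0$. The \emph{hyperbolic boundary} of a hyperbolic graph is $\partial X=\widehat X\setminus X$, where $\widehat X$ is the completion of $X$ by $\rho_a$-Cauchy sequences. Since $\rho_a(x,y)\ge e^{-a|x|}$ for $y\ne x$, a Cauchy sequence either is eventually constant or has $|x_n|\to\infty$. Hence the definition amounts to the following, whatever the value of $a$:
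\begin{itemize}
\item[($*$)] a sequence $(x_n)$ represents a point of $\partial X$ if and only if $|x_n\wedge x_m|\to\infty$ as $n,m\to\infty$; two such sequences $(x_n)$, $(y_n)$ represent the same point if and only if $|x_n\wedge y_n|\to\infty$.
\end{itemize}
A \emph{geodesic ray} is a path $(x_n)_{n\ge0}$ with $|x_n|=n$. As in \cite{LW2}, for $\xi,\eta\in\partial X$ we set
\begin{equation}\label{eq-ext}
|\xi\wedge\eta|=\inf\lim_{n\to\infty}|x_n\wedge y_n|,\qquad\rho_a(\xi,\eta)=e^{-a|\xi\wedge\eta|},
\end{equation}
where the infimum runs over the geodesic rays $(x_n)$, $(y_n)$ representing $\xi$, $\eta$. The limit exists in $[0,\infty]$ because $|x_n\wedge y_n|$ is nondecreasing along rays.

\medskip

The next lemma passes from edges to arbitrary pairs of vertices. We write $|p-q|$ for the distance in any metric space.

\begin{lemma}\label{lem-edge}
Let $0<r<1$ and $c>0$, and let $x\mapsto p_x$ be a map from $X$ to a metric space such that $|p_x-p_z|\le c\,r^{|x|}$ for all $(x,z)\in\mathcal E$. Then, with $C=c/(r^{-1/2}-1)$,
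\[
|p_x-p_y|\le C\big(1-r^{d(x,y)/2}\big)\,r^{|x\wedge y|},\qquad x,y\in X.
\]
\end{lemma}

\begin{proof}
We use induction on $n=d(x,y)$, the case $n=0$ being trivial. Let $n\ge1$, assume by symmetry that $|x|\ge|y|$, and take a neighbor $z$ of $x$ with $d(z,y)=n-1$. From $|x|\ge|y|$ and $|z|\ge|x|-1$ we get, respectively,
\[
|x|\ge|x\wedge y|+n/2\qquad\text{and}\qquad|z\wedge y|\ge|x\wedge y|.
\]
Therefore
\begin{align*}
|p_x-p_y|&\le|p_x-p_z|+|p_z-p_y|\\
&\le\big(c\,r^{n/2}+C(1-r^{(n-1)/2})\big)\,r^{|x\wedge y|}
=C(1-r^{n/2})\,r^{|x\wedge y|}.\qedhere
\end{align*}
\end{proof}

\section{\bf Proof of Theorem \ref{th-hyp} and Theorem \ref{th-holder}}

Let $(X,\mathcal E)$ be the augmented tree. Choose a point $p_x\in\Phi(x)$ for each vertex, and put
\[
\theta(x,y)=\max\big\{|p_x-p_y|,\ \kappa r^{|x|},\ \kappa r^{|y|}\big\}.
\]
Clearly $\theta(x,y)\le\theta(x,z)+\theta(z,y)$.

\begin{prop}\label{prop-main}
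For all $x,y\in X$, equal or not,
\begin{equation}\label{eq-main}
\kappa r^{3/2}\,r^{|x\wedge y|}\le\theta(x,y)\le A\,r^{|x\wedge y|}.
\end{equation}
\end{prop}

\begin{proof}
If $(x,z)\in\mathcal E$, then $\dist(\Phi(x),\Phi(z))\le\kappa r^{|x|}$; for a vertical edge this distance is $0$ by (A1). So (A2) gives $|p_x-p_z|\le(2\delta_0+\kappa)r^{|x|-1}$. Lemma \ref{lem-edge}, with $c=(2\delta_0+\kappa)/r$, yields $|p_x-p_y|\le Ar^{|x\wedge y|}$ for all $x,y$. As $\kappa\le A$ and $|x|,|y|\ge|x\wedge y|$, the upper bound follows.

For the lower bound, let $k$ be the integer with $\kappa r^{k+1}<\theta(x,y)\le\kappa r^k$. It suffices to show that $|x\wedge y|\ge k-\frac12$, and we may assume $k\ge0$. By the definition of $\theta$ we have $|x|,|y|\ge k$ and $|p_x-p_y|\le\kappa r^k$. The ancestors of $x$ and $y$ in $X_k$ have cells containing $p_x$ and $p_y$, so they are equal or adjacent. Hence
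\[
d(x,y)\le(|x|-k)+1+(|y|-k),
\]
which is the required inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-hyp}]
By \eqref{eq-main} and the triangle inequality for $\theta$,
\[
\kappa r^{3/2}\,r^{|x\wedge y|}\le\theta(x,z)+\theta(z,y)\le2A\,r^{\min\{|x\wedge z|,\,|z\wedge y|\}}.
\]
Taking logarithms gives the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-holder}]
By ($*$) and \eqref{eq-main}, a sequence $(x_n)$ represents a boundary point exactly when $\theta(x_n,x_m)\to0$, that is, when $|x_n|\to\infty$ and $(p_{x_n})$ converges. Likewise, two such sequences represent the same point exactly when these limits agree. Thus
\[
\iota(\xi)=\lim_{n\to\infty}p_{x_n},\qquad(x_n)\text{ representing }\xi,
\]
is well defined and injective. Its values lie in $K$, since each closed set $K_m$ contains $p_{x_n}$ for all large $n$.

Conversely, let $q\in K$. By (A1), the vertices whose cells contain $q$ form a subtree containing $o$. It is infinite and locally finite, so by K\"onig's lemma it contains a geodesic ray $(x_n)$. As $|p_{x_n}-q|\le\delta_0r^n$, this ray represents a point $\xi$ with $\iota(\xi)=q$. So $\iota$ is a bijection onto $K$, and every boundary point is represented by a ray. Along any ray representing $\xi$ the cells are nested and shrink to a point, which must be $\lim p_{x_n}=\iota(\xi)$.

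Finally, let $(x_n)$ and $(y_n)$ be any rays representing $\xi$ and $\eta$, and let $t=\lim|x_n\wedge y_n|$. Since $\theta(x_n,y_n)\to|\iota(\xi)-\iota(\eta)|$, passing to the limit in \eqref{eq-main} gives
\[
\kappa r^{3/2}\,r^t\le|\iota(\xi)-\iota(\eta)|\le A\,r^t,
\]
where $r^\infty=0$. By continuity the same holds for the infimum $|\xi\wedge\eta|$ of these numbers $t$. As $r^{|\xi\wedge\eta|}=\rho_a^\beta(\xi,\eta)$, this is \eqref{eq-holder}.
\end{proof}

\section{\bf Remarks}

In a general hyperbolic graph, a chain construction shows that $\rho_a$ is comparable to a metric for small $a$ (see \cite{Wo}). Here this too is contained in \eqref{eq-main}. If $a\le\log(1/r)$, then $\beta\ge1$, and $\theta^{1/\beta}$, redefined to be $0$ on the diagonal, is a metric comparable to $\rho_a$.

\medskip

Neither the tree structure nor the geometry of $\mathbb R^d$ was essential in Section 3. The same proof gives the following statement.

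\begin{theorem}\label{th-general}
Let $(X,\mathcal E)$ be an infinite, connected, locally finite rooted graph. Let the $\Phi(x)$ be nonempty compact subsets of a complete metric space satisfying {\rm (A2)}. Suppose that, for some $c_0,\kappa,m>0$,
\begin{itemize}
\item[(i)] each $x\ne o$ has a neighbor $x^{-1}$ of level $|x|-1$ with $\Phi(x)\subset\Phi(x^{-1})$;
\item[(ii)] $\dist(\Phi(x),\Phi(z))\le c_0r^{|x|}$ for all $(x,z)\in\mathcal E$;
\item[(iii)] $d(x,y)\le m$ whenever $|x|=|y|$ and $\dist(\Phi(x),\Phi(y))\le\kappa r^{|x|}$.
\end{itemize}
Then the graph is hyperbolic, and there is a bijection $\iota$ from $\partial X$ onto $K=\bigcap_n\bigcup_{|x|=n}\Phi(x)$ such that $|\iota(\xi)-\iota(\eta)|$ is comparable to $\rho_a^\beta(\xi,\eta)$.
\end{theorem}

\begin{proof}
Fix a choice of $x^{-1}$ in (i). This gives a spanning tree satisfying (A1), with the same levels as the graph. By (ii), Lemma \ref{lem-edge} applies with $c=(2\delta_0+c_0)/r$. By (iii), the two ancestors in the proof of Proposition \ref{prop-main}, taken in the spanning tree, are at distance at most $m$, so $|x\wedge y|\ge k-m/2$. Hence
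\[
\kappa r^{1+m/2}\,r^{|x\wedge y|}\le\theta(x,y)\le\max\Big\{\kappa,\frac{2\delta_0+c_0}{\sqrt r-r}\Big\}\,r^{|x\wedge y|}.
\]
Hyperbolicity, the bijection $\iota(\xi)=\lim p_{x_n}$ and the H\"older estimate follow from this exactly as in Section 3, with K\"onig's lemma applied in the spanning tree.
\end{proof}

With $m=1$, this covers the quotient graph of \cite[Section 4]{LW2}, in which words of the same level defining the same map are identified. It also covers the $AI_b$-graphs of \cite{KLW}, which are defined as in Definition \ref{def-aug} over a complete metric space, with a vertical graph that need not be a tree.

With $m=2$ and $c_0=\kappa/r$, it covers the graph with slanted edges of \cite[Section 6]{LW2} and its quotient. There $x$ and $y$ are joined when their levels differ by one and $\dist(\Phi(x),\Phi(y))\le\kappa r^{\min\{|x|,|y|\}}$. Two distinct vertices $x,y$ as in (iii) then have the common neighbor $x^{-1}$.

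\end{document}
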